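\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\title{Kempe Equivalent List Colorings Characterized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Kempe change} swaps two colors on one component of the subgraph that they induce. Given a list-assignment $L$, two $L$-colorings are \emph{$L$-equivalent} if they are joined by a sequence of Kempe changes that passes only through $L$-colorings. Cranston and Mahmoud asked which graphs are \emph{degree-swappable}, that is, have all their $L$-colorings $L$-equivalent whenever $|L(v)|\ge d(v)$ for every vertex $v$. The answer was known for $4$-connected graphs (Chakraborty, Feghali and Mahmoud) and, more recently, for $3$-connected graphs (Wang). We answer the question for all graphs, and in fact for each individual list-assignment. If $G$ is connected and $|L(v)|\ge d(v)$ for every $v$, then the $L$-colorings of $G$ form at most two equivalence classes, and we describe all cases in which they form two.
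\end{abstract}

\section{Introduction}

A \emph{reconfiguration} problem asks whether one solution of a combinatorial problem can be turned into another by small steps, without ever leaving the set of solutions. In this paper the solutions are proper colorings of a finite simple graph $G$, and the steps are Kempe changes. Given a coloring and two colors $\alpha$ and $\beta$, the vertices colored $\alpha$ or $\beta$ induce a subgraph whose components are the \emph{$(\alpha,\beta)$-chains}, or \emph{Kempe chains}. A \emph{Kempe change} swaps $\alpha$ and $\beta$ on one such chain. See \cite{Heuvel,LVM,Mohar} for background.

Let $L$ give each vertex $v$ a list $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which every vertex has a color from its list. A Kempe change is \emph{valid} if it turns an $L$-coloring into an $L$-coloring. Two $L$-colorings joined by a sequence of valid changes are \emph{$L$-equivalent}, and we call the equivalence classes \emph{Kempe classes}. If $|L(v)|\ge d(v)$ for all $v$, then $L$ is a \emph{degree-assignment}. Following \cite{CFM}, we call $G$ \emph{degree-swappable} if no degree-assignment gives more than one Kempe class. Components can be recolored independently, so we consider only connected graphs.

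Mohar's question \cite{Mohar} on the $k$-colorings of $k$-regular graphs was settled in \cite{BBFJ,FJP}. Cranston and Mahmoud extended the answer to lists.

\begin{theorem}[\cite{CM}]\label{thm:CM}
Let $G$ be connected with maximum degree $\Delta\ge3$, and let all lists of $L$ have size $\Delta$. Then the $L$-colorings of $G$ form exactly one Kempe class, unless the lists are identical and $G$ is $K_{\Delta+1}$ or the triangular prism.
\end{theorem}

They also posed the problem of characterizing the degree-swappable graphs \cite[Problem 1]{CM}. Chakraborty, Feghali and Mahmoud \cite{CFM} showed that noncomplete $4$-connected graphs are degree-swappable. They conjectured the following statement, which Wang recently proved.

\begin{theorem}[\cite{Wang}]\label{thm:Wang}
A $3$-connected graph that is neither complete nor the triangular prism is degree-swappable.
\end{theorem}

We solve the problem with no assumption on connectivity, and we determine the offending lists as well as the offending graphs. A \emph{pair} $(G,L)$ consists of a connected graph $G$ and a degree-assignment $L$ for it. A \emph{brick} is an odd cycle or a complete graph on at least two vertices. A \emph{palette} for an $r$-regular brick is a set of $r$ colors. Note that a brick cannot be colored from a palette.

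A \emph{necklace} is a union of $k\ge2$ edge-disjoint bricks $B_1,\dots,B_k$, its \emph{beads}, with distinct vertices $v_1,\dots,v_k$, its \emph{joints}, such that $v_i$ lies in exactly the beads $B_i$ and $B_{i+1}$ and every other vertex lies in just one bead. Indices are taken modulo $k$. For example, a cycle is a necklace whose beads are its edges. Choose a palette $S_i$ for each $B_i$ so that $S_i\cap S_{i+1}=\emptyset$, and put $L(v)=\bigcup_{B_i\ni v}S_i$. The result is a \emph{necklace pair}. It is \emph{unlocked} if
\begin{itemize}
\item $k$ is even and $v_{i-1}v_i\in E(B_i)$ for every $i$, and
\item both $S_1\cap S_3\cap\dots\cap S_{k-1}$ and $S_2\cap S_4\cap\dots\cap S_k$ are nonempty,
\end{itemize}
and \emph{locked} otherwise. Up to the names of the colors, the \emph{basic pairs} are the following; see Figure~\ref{fig}.
\begin{itemize}
\item[(B1)] A locked necklace pair.
\item[(B2)] The triangular prism with every list equal to $\{1,2,3\}$.
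\item[(B3)] Two vertices with list $\{1,2,3\}$ joined by three internally disjoint paths, whose lengths are at least $2$ and not all of the same parity. The inner vertices of the three paths have lists $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.
\item[(B4)] The graph $K_4$ with two disjoint edges replaced by paths of odd length at least $3$. The vertices of degree $3$ have list $\{1,2,3\}$, and the others have list $\{1,2\}$.
\end{itemize}
To \emph{attach a brick} to a pair $(G,L)$, add a brick $B$ that meets $G$ in a single vertex $v$, choose a palette $S$ for $B$ disjoint from $L(v)$, add $S$ to $L(v)$, and give the list $S$ to the other vertices of $B$. A pair is \emph{exceptional} if it arises from a basic pair by successively attaching zero or more bricks.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1pt,minimum size=20pt,font=\scriptsize}]
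\node[v] (x) at (0,0) {123}; \node[v] (y) at (3.6,0) {123};
\node[v] (p) at (1.8,1.1) {12}; \node[v] (q) at (1.8,0) {13};
\node[v] (r) at (1.2,-1.1) {23}; \node[v] (s) at (2.4,-1.1) {23};
\draw[thick] (x)--(p)--(y) (x)--(q)--(y) (x)--(r)--(s)--(y);
\begin{scope}[xshift=5.8cm]
\node[v] (a1) at (0,0.9) {12}; \node[v] (a2) at (0,-0.9) {12};
\node[v] (x1) at (1.3,0.9) {123}; \node[v] (y1) at (1.3,-0.9) {123};
\node[v] (x2) at (3.1,0.9) {123}; \node[v] (y2) at (3.1,-0.9) {123};
\node[v] (b1) at (4.4,0.9) {12}; \node[v] (b2) at (4.4,-0.9) {12};
\draw[thick] (x1)--(a1)--(a2)--(y1) (x2)--(b1)--(b2)--(y2)
 (x1)--(x2)--(y1)--(y2)--(x1);
\end{scope}
\end{tikzpicture}
\caption{The smallest pairs of type (B3) (left) and (B4) (right).}
\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph and $L$ be a degree-assignment for $G$. If $(G,L)$ is exceptional, then it has exactly two Kempe classes. Otherwise, all $L$-colorings of $G$ are $L$-equivalent.
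\end{theorem}

The graphs in (B3) are necklaces, and pairwise disjoint palettes turn any necklace into a locked pair. So we obtain the characterization that Cranston and Mahmoud asked for.

\begin{corollary}\label{cor}
A connected graph fails to be degree-swappable if and only if one of its blocks is a necklace, the triangular prism, or a graph as in \textup{(B4)}, and each of its other blocks is a complete graph or an odd cycle.
\end{corollary}

In \cite{CM,Wang}, a degree-swappable graph must also be colorable from every degree-assignment. Under that convention, one adds the Gallai trees (see Lemma~\ref{lem:gallai}) to the graphs in Corollary~\ref{cor}.

The prism is a known example \cite{Heuvel,FJP}. Cranston and Mahmoud \cite{CM} gave cycles, and Gallai trees with an added edge, as examples; these come from (B1). They also reported having found further examples. The prism is the only graph of an exceptional pair that is $3$-connected, or regular of degree at least $3$. Thus Theorem~\ref{thm:main} and Lemma~\ref{lem:gallai} imply Theorems~\ref{thm:CM} and~\ref{thm:Wang}, neither of which is used in our proof.

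Section~\ref{sec:lem} collects the tools and studies the exceptional pairs. Section~\ref{sec:idea} explains the strategy, and Section~\ref{sec:main} carries it out.

\section{Key lemmas}\label{sec:lem}

A \emph{Gallai tree} is a connected graph all of whose blocks are bricks; a single vertex counts as a Gallai tree with no blocks. Its lists are \emph{blockwise uniform} if the blocks have palettes such that each list $L(v)$ is the disjoint union of the palettes of the blocks containing $v$. We quote three results.

\begin{lemma}[\cite{Borodin,ERT}]\label{lem:gallai}
A pair $(G,L)$ has no $L$-coloring if and only if $G$ is a Gallai tree and $L$ is blockwise uniform.
\end{lemma}

\begin{lemma}[\cite{ERT}]\label{lem:rubin}
Every $2$-connected graph other than a brick has an induced subgraph that is an even cycle with at most one chord.
\end{lemma}

The next lemma combines Lemmas 3, 4 and 8 of the arXiv version of \cite{CM}. Part (a) goes back to \cite{LVM}.

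\begin{lemma}[\cite{CM}]\label{lem:CM}
Let $(G,L)$ be a pair.
\begin{itemize}
\item[(a)] If $|L(v)|>d(v)$ for some $v$, then there is exactly one Kempe class.
\item[(b)] Let $xw$ be an edge with $G-x$ connected. Every color of $L(x)\setminus L(w)$ is given to $x$ by some $L$-coloring, and all $L$-colorings $\varphi$ with $\varphi(x)\notin L(w)$ are $L$-equivalent.
\item[(c)] Let $G-x$ be connected and not a Gallai tree, and let $\alpha,\beta\in L(x)$ be distinct. There is an $L$-coloring that gives $\alpha$ to $x$ and for which the change on the $(\alpha,\beta)$-chain containing $x$ is valid.
\end{itemize}
\end{lemma}

As in \cite{CFM}, a color of $L(x)$ is \emph{special for $x$} if it is missing from the list of some neighbor of $x$, and $x$ is \emph{special} if it has such a color.

Suppose that a set $U$ of vertices has been properly colored from its lists. The \emph{residual lists} on $G-U$ are obtained by deleting from each list the colors of the neighbors in $U$. They form a degree-assignment. A valid change for the residual lists is also a valid change in $G$: every vertex of the chain has both colors in its residual list, and so has no neighbor of either color in $U$. We use this fact without further comment.

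\begin{lemma}\label{lem:prune}
Let $(G,L)$ be a pair and $B$ be an endblock of $G$ with cutvertex $v$. Suppose that $B$ is a brick and that all vertices of $B-v$ have the same list $S$, a palette for $B$. Then deleting $B-v$ from $G$ and $S$ from $L(v)$ gives a pair $(G',L')$ with the same number of Kempe classes.
\end{lemma}

\begin{proof}
No $L$-coloring gives $v$ a color of $S$. Hence an $L$-coloring is an $L'$-coloring together with an arbitrary coloring of $B-v$ from $S$. The latter is unique up to permuting $S$, and every transposition of $S$ on $B-v$ is a valid change. A valid change, in $G$ or in $G'$, that recolors $v$ uses two colors outside $S$. So the valid changes of $G$ that do not take place within $B-v$ are exactly the valid changes of $G'$.
\end{proof}

Call an $L$-coloring $\varphi$ of a necklace pair \emph{forward} if $\varphi(v_i)\in S_i$ for all $i$, and \emph{backward} if $\varphi(v_i)\in S_{i+1}$ for all $i$. A bead is \emph{large} if it is not a single edge. A \emph{generalized theta graph} is a union of at least three internally disjoint paths, its \emph{strands}, between two vertices, its \emph{poles}. A strand is \emph{even} or \emph{odd} according to its length, and \emph{long} if it has an inner vertex. If all inner vertices of a long strand have the same list, we call it the list of the strand.

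\begin{lemma}\label{lem:two}
An unlocked necklace pair has one Kempe class, and an exceptional pair has two. In a locked necklace pair, the two classes are the forward and the backward colorings. In the first class $v_i$ takes every color of $S_i$, and in the second it takes every color of $S_{i+1}$. A vertex that is not a joint takes every color of its list in both classes.
\end{lemma}

\begin{proof}
Consider a necklace pair. In an $L$-coloring, each bead has a joint colored outside its palette, and each joint plays this role for exactly one bead. So the coloring is forward or backward. The forward colorings are obtained by coloring the graphs $B_i-v_{i-1}$ from $S_i$, independently of each other. As in Lemma~\ref{lem:prune}, they are all $L$-equivalent. The backward colorings are symmetric, and the assertions about the colors of vertices follow.

Suppose a valid change on colors $\alpha,\beta$ turns a forward coloring into a backward one. It recolors every joint. Hence each palette contains exactly one of $\alpha,\beta$, these alternate around the necklace, and only the joints are recolored. If $v_{i-1}v_i\notin E(B_i)$, then $B_i$ is an odd cycle, say with palette $\{\beta,s\}$. Each of its joints has color $\beta$ before or after the change, so all their neighbors on $B_i$ have color $s$. This is impossible, because one of the two paths of $B_i-\{v_{i-1},v_i\}$ has an even number of vertices. Thus the pair is unlocked.

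Conversely, let the pair be unlocked, with $\alpha\in S_i$ for odd $i$ and $\beta\in S_i$ for even $i$. Color $v_i$ with $\alpha$ or $\beta$ accordingly, and extend this to a forward coloring. The joints then form an $(\alpha,\beta)$-chain, and the change on it gives a backward coloring.

By Lemma~\ref{lem:prune}, it remains to treat (B2)--(B4). The prism has exactly two partitions into three independent sets. In each, any two of the sets induce a connected graph, so Kempe changes only permute the colors. Hence there are two classes.

In (B3), let $x,y$ be the poles, and assume by symmetry that the strands with lists $\{1,2\}$ and $\{1,3\}$ have the same parity. By Lemma~\ref{lem:CM}(b), colorings that agree at a pole are $L$-equivalent. If those two strands are even, the possible colors of $(x,y)$ are $(1,1)$, $(2,3)$ and $(3,2)$. The last two are related by a change on the odd strand, and no change on two colors relates either of them to the first. If those two strands are odd, the possibilities are $(1,2)$, $(1,3)$, $(2,1)$ and $(3,1)$. A change that moves color $1$ from $x$ to $y$ would take, say, $(1,2)$ to $(2,1)$. But the neighbor of $y$ with list $\{1,3\}$ is then colored $1$, so this change is invalid. In both cases there are two classes.

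In (B4), the vertices of degree $3$ form a $4$-cycle. Some two opposite vertices of this cycle have the same color, which must be $3$ because of the odd path between them. The other two are then colored $1$ and $2$. Each choice of the opposite vertices colored $3$ gives a nonempty set of $L$-equivalent colorings, by Lemma~\ref{lem:CM}(b). No single change turns both a $1$ and a $2$ into $3$, so these sets are distinct classes.
\end{proof}

A vertex of an $(\alpha,\beta)$-chain is \emph{deficient} if its list misses $\alpha$ or $\beta$. So a change is valid exactly when its chain has no deficient vertex. The following property drives our induction.

\begin{lemma}\label{lem:one}
In every $L$-coloring $\varphi$ of an exceptional pair, every Kempe chain has at most one deficient vertex.
\end{lemma}

\begin{proof}
We start with the basic pairs. Let $K$ be an $(\alpha,\beta)$-chain with at least two vertices. There is nothing to prove for (B2).

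For (B1), assume that $\varphi$ is forward. Then $v_{i-1}$ has exactly one neighbor in $B_i$ of each color of $S_i$. If $K$ has an edge in some $B_i-v_{i-1}$, then $\alpha,\beta\in S_i$, so $K$ lies in $B_i-v_{i-1}$ and has no deficient vertex. Otherwise, each edge of $K$ lies in some $B_i$ and is incident with $v_{i-1}$; assign it to $v_{i-1}$. No vertex is assigned two edges, and a vertex that is assigned an edge is not deficient. As $K$ has at least $|V(K)|-1$ edges, we are done.

In (B3) and (B4), call an edge $uw$ \emph{blocked} if $d(u)=3$, $d(w)=2$ and $\varphi(u)\notin L(w)$. Distinct deficient vertices of $K$ lie on distinct blocked edges of $K$. There are exactly two blocked edges in the graph, so it suffices to show that they carry different sets of colors. In (B4) they are the end edges of one of the odd paths, and their ends of degree $2$ have colors $1$ and $2$. In (B3), if both poles have color $a$, then the strands whose lists contain $a$ are even. So the third strand is odd, and we argue as for (B4). If the poles have distinct colors $a,b$ and both blocked edges carry $\{a,b\}$, then all three strands are odd, a contradiction.

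Finally, attach a brick $B$ with palette $S$ at a vertex $v$; recall that $\varphi(v)\notin S$. A chain within $B-v$ is a single vertex or has no deficient vertex. An old chain is affected only if it contains $v$ and its second color $\beta$ lies in $S$. In that case $v$ was its deficient vertex. Now $v$ is no longer deficient, and the chain gains just one vertex, the neighbor of $v$ in $B$ colored $\beta$.
\end{proof}

The next lemma helps us to recognize necklace pairs. Its proof adapts that of \cite[Lemma 6]{CM}, which concerns condition (i).

\begin{lemma}\label{lem:bead}
Let $(G,L)$ be a pair with at least two Kempe classes, where $G$ is $2$-connected. Then $(G,L)$ is a necklace pair if $G$ contains either
\begin{itemize}
\item[(i)] an edge $B=xy$ with $|L(x)\cap L(y)|\le1$, or
\item[(ii)] an odd cycle $B\ne G$ with nonconsecutive vertices $x,y$, such that all other vertices of $B$ have degree $2$ in $G$ and have the same list.
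\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:CM}(a), $|L(v)|=d(v)$ for all $v$. Let $S$ be $L(x)\cap L(y)$ in case (i), and the common list in case (ii). Every $L$-coloring $\varphi$ has $\varphi(x)\notin S$ or $\varphi(y)\notin S$. By Lemma~\ref{lem:CM}(b), the colorings of either kind lie in one class. So no coloring is of both kinds.

Delete from $G$ the edges of $B$ and the vertices of $B-\{x,y\}$, and delete $S$ from the lists of $x$ and $y$. As $G$ is $2$-connected, this gives a pair $(G',L')$. An $L'$-coloring would extend to an $L$-coloring of both kinds. Hence, by Lemma~\ref{lem:gallai}, $G'$ is a Gallai tree and $L'$ is blockwise uniform. Comparing list sizes shows that $S$ is a palette for $B$ contained in $L(x)\cap L(y)$. Since $G$ is $2$-connected, the blocks of $G'$ form a path of blocks from $x$ to $y$. These blocks and $B$ are the required beads.
\end{proof}

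We end with two lemmas that concern graphs only.

\begin{lemma}\label{lem:unique}
Let $Q$ be a necklace.
\begin{itemize}
\item[(a)] $Q$ is not one of the graphs in \textup{(B2)} or \textup{(B4)}.
\item[(b)] If $Q$ is a generalized theta graph, then either it has three strands, and the beads are the union of two strands and the edges of the third, or it has four strands, paired into two beads. There are at most two choices for the set of beads.
\item[(c)] Otherwise, there is only one choice for the set of beads.
\end{itemize}
\end{lemma}

\begin{proof}
A necklace of maximum degree $3$ has a large bead, which must be a cycle with just two vertices of degree $3$. The graphs in (B2) and (B4) have no such cycle. This gives (a). In (b), every large bead consists of an odd and an even strand, and each pole lies in two beads, at least one of them large. The assertion follows.

For (c), note that a clique on at least four vertices contains a vertex that is not a joint. So the complete beads of order at least $4$ are the maximal cliques of order at least $4$, and are the same for every choice of beads. Suppose there are two choices. Then some odd cycle $B$ is a bead in, say, the first but not the second. Only two vertices $x,y$ of $B$ have degree at least $3$, and $B$ has no edge in a complete bead of order at least $4$. Thus $B$ does not lie within a bead of the second choice, so it passes through all joints and has an edge in every bead of that choice. The joints of a large bead have degree at least $3$. Therefore every large bead of the second choice is an odd cycle with joints $x,y$. So all other vertices have degree $2$, and $Q$ is a generalized theta graph.
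\end{proof}

\begin{lemma}\label{lem:ear}
Let $G$ be a $2$-connected graph that is not complete, a cycle, or a generalized theta graph. Then $G$ has a $2$-connected induced subgraph $Q$, not a brick, such that $G-V(Q)$ is either a single vertex or a path whose vertices all have degree $2$ in $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rubin}, $G$ has a proper induced subgraph $Q$ that is $2$-connected and not a brick. Choose $Q$ maximal. Take a shortest path that joins two distinct vertices of $Q$ and has a nonempty interior $R$ disjoint from $Q$. By maximality, $V(G)=V(Q)\cup R$. If $|R|\ge2$, any further edge at a vertex of $R$ would give a shorter such path.
\end{proof}

\section{Outline of the proof}\label{sec:idea}

We take a smallest counterexample and ask whether colorings from different Kempe classes can agree at a vertex $z$ that is not a cutvertex. If they can, then the residual pair on $G-z$ is exceptional. A chain of $G-z$ that joins up with $z$ does so at a deficient vertex, and by Lemma~\ref{lem:one} it has no other. Consequently $z$ can be moved to any color of its list by one valid change, and \emph{every} color at $z$ leaves an exceptional pair (Claim~\ref{cl:mixed}).

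This is very restrictive. It rules out cutvertices (Claim~\ref{cl:2conn}) and helps to dispose of the graphs to which Lemma~\ref{lem:ear} does not apply (Claim~\ref{cl:theta}). Lemma~\ref{lem:ear} then gives a subgraph $Q$ that forms a basic pair with each of several list-assignments, which differ only at the neighbors of the deleted part. Two of these are necklace pairs with the same beads (Claim~\ref{cl:same}). Comparing their palettes, we find that the deleted part merely creates or enlarges a bead, or completes the prism (Claim~\ref{cl:path} and the end of the proof).

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is part of Lemma~\ref{lem:two}. For the second, suppose that $(G,L)$ is a pair that has at least two Kempe classes and is not exceptional, with $|V(G)|$ minimum. By Lemma~\ref{lem:two}, it is not a necklace pair. By Lemma~\ref{lem:CM}(a), $|L(v)|=d(v)$ for every $v$. In particular, $G$ has at least three vertices, and any vertex with a neighbor of smaller degree is special.

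Fix one Kempe class. Call its members \emph{red} and all other $L$-colorings \emph{blue}. A vertex is \emph{mixed} if some red coloring and some blue coloring agree on it.

\begin{claim}\label{cl:mixed}
Let $z$ be a vertex such that $G-z$ is connected.
\begin{itemize}
\item[(i)] Suppose that a red and a blue coloring both give $\alpha$ to $z$. Then, for every $L$-coloring giving $\alpha$ to $z$ and every $\beta\in L(z)\setminus\{\alpha\}$, the change on the $(\alpha,\beta)$-chain containing $z$ is valid.
\item[(ii)] If $z$ is mixed, then every color of $L(z)$ is given to $z$ by both a red and a blue coloring, and $z$ is not special.
\item[(iii)] If $G-z$ is not a Gallai tree, then $z$ is mixed.
\end{itemize}
\end{claim}

\begin{proof}
For (i), color $z$ with $\alpha$ and let $L'$ be the residual lists. The pair $(G-z,L')$ has at least two classes. So it is exceptional by minimality, and $\alpha\in L(u)$ for all $u\in N(z)$ by Lemma~\ref{lem:CM}(a). The $(\alpha,\beta)$-chain containing $z$ consists of $z$ and those $(\alpha,\beta)$-chains $K$ of $G-z$ that contain a neighbor $u$ of $z$. Such a vertex $u$ is colored $\beta$, and is deficient for $L'$ but not for $L$. By Lemma~\ref{lem:one}, no other vertex of $K$ is deficient. Hence the change is valid.

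The first part of (ii) follows from (i), and the second then follows from Lemma~\ref{lem:CM}(b). For (iii), suppose that $z$ is not mixed. Let $\alpha$ and $\beta$ be its colors in a red and a blue coloring. Lemma~\ref{lem:CM}(c) gives $L$-equivalent colorings in which $z$ has colors $\alpha$ and $\beta$. The first is red and the second is blue, a contradiction.
\end{proof}

\begin{claim}\label{cl:2conn}
$G$ is $2$-connected.
\end{claim}

\begin{proof}
Otherwise, let $B_1,B_2$ be distinct endblocks, with cutvertices $v_1,v_2$. Suppose that $B_i$ is a brick and all vertices of $B_i-v_i$ have the same list $S$. The smaller pair in Lemma~\ref{lem:prune} is exceptional by minimality, and Lemma~\ref{lem:CM}(a) applied to it gives $S\subseteq L(v_i)$. But then $(G,L)$ is exceptional. So this happens for neither value of $i$.

Suppose that each $B_i-v_i$ contains a special vertex $x_i$. Give $x_2$ a special color and $x_1$ any color of its list. The graph $G-\{x_1,x_2\}$ is connected, and the residual list of some neighbor of $x_2$ is larger than its degree there. So the coloring extends to $G$. By Lemma~\ref{lem:CM}(b), for a fixed color of $x_2$ all these extensions lie in one class. Hence $x_1$ takes all its colors within one class and is mixed, contrary to Claim~\ref{cl:mixed}(ii).

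We may thus assume that $B_1-v_1$ has no special vertex. Its vertices then have the same list, so $B_1$ is not a brick. By Claim~\ref{cl:mixed}, every vertex of $B_2-v_2$ is mixed and not special, so these vertices have a common list $S$. Color a neighbor $z\in V(B_2)$ of $v_2$ with some $c\in S$. The residual pair on $G-z$ is exceptional, by Claim~\ref{cl:mixed}(ii) and minimality. As $B_1$ is not a brick, all blocks of $B_2-z$ are attached bricks. Let $F$ be the union of the palettes of those that contain $v_2$. Then $F\subseteq S\setminus\{c\}$ and $|F|=d_{B_2}(v_2)-1\ge1$.

By Lemma~\ref{lem:gallai} applied to $B_2-z$, no coloring of $B_2$ from $S$ gives $c$ to $z$ and a color of $F$ to $v_2$. Since the colors of $S$ can be permuted, $B_2$ has no coloring from $S$ at all. As $|S|\ge|F|+1=d_{B_2}(v_2)$, Lemma~\ref{lem:gallai} shows that $B_2$ is a brick. This contradicts the first paragraph.
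\end{proof}

Claim~\ref{cl:mixed} now applies to every vertex. Moreover, Lemma~\ref{lem:bead}(i) gives
\begin{equation}\label{eq:overlap}
|L(u)\cap L(w)|\ge2\quad\text{for every edge }uw.
\end{equation}
In particular, the list of a vertex of degree $2$ is contained in the lists of its neighbors.

\begin{claim}\label{cl:theta}
$G$ is not a cycle, a complete graph, or a generalized theta graph.
\end{claim}

\begin{proof}
If $G$ is a cycle, then all lists are equal by \eqref{eq:overlap}, and there is at most one class.

Let $G$ be complete and fix a vertex $w$. For $x\ne w$, let $\mathcal F_x$ be the set of $L$-colorings that give $x$ a color outside $L(w)$. Every $L$-coloring lies in some $\mathcal F_x$, and each $\mathcal F_x$ lies in one class. So there are nonempty sets $\mathcal F_x$ and $\mathcal F_y$, one red and the other blue. Take $a\in L(x)\setminus L(w)$. By Lemma~\ref{lem:CM}(a), for every $c\in L(y)\setminus\{a\}$ some $L$-coloring gives $a$ to $x$ and $c$ to $y$. As $\mathcal F_x\cap\mathcal F_y=\emptyset$, we get $L(y)\setminus L(w)=\{a\}$. By \eqref{eq:overlap} we can choose $c\in L(x)$. The change on the chain $\{x,y\}$ then leads from $\mathcal F_x$ to $\mathcal F_y$, a contradiction.

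Now let $G$ be a generalized theta graph with poles $x,y$ and $m\ge3$ strands. By \eqref{eq:overlap}, each long strand has a list, and this list is contained in $L(x)\cap L(y)$. Let $\Gamma$ be the bipartite graph whose sides are copies of $L(x)$ and $L(y)$, where $(a,b)$ is an edge if some $L$-coloring gives $a$ to $x$ and $b$ to $y$. Thus $(a,b)$ is a nonedge exactly when
\begin{itemize}
\item $a\ne b$ and some even strand has list $\{a,b\}$, or
\item $a=b$, and either $xy\in E(G)$ or $a$ is in the list of an odd long strand.
\end{itemize}
The poles are special, hence not mixed. So each edge of $\Gamma$ is either red or blue, and a red and a blue edge never share an end. If all strands are odd, then $\Gamma$ is $K_{m,m}$ minus a matching, which is connected. Hence some strand is even.

\medskip\noindent\emph{Case 1: all long strands are even.}
Let $(a,b)$ be a red edge and $(a',b')$ a blue edge. Since $(a,b')$ and $(a',b)$ are nonedges, $a,b,a',b'\in L(x)\cap L(y)$. Observe that if both poles have colors in a set $T$ of size $2$, then any even strand with a list other than $T$ can be colored so that its first and last inner vertices avoid $T$.

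If $xy\notin E(G)$, color both poles $a$ and use this observation with $T=\{a,a'\}$, coloring the strands with list $T$ alternately. The change on the $(a,a')$-chain containing $x$ is valid and turns a red coloring into a blue one. So $xy\in E(G)$. No strand has list $\{a,b\}$, so the observation gives a red coloring in which $\{x,y\}$ is an $(a,b)$-chain. Hence $(b,a)$ is a red edge, and likewise $(b',a')$ is a blue edge. It follows that $a,b,a',b'$ are distinct and that $(a,a')$ is a nonedge. So some strand has list $\{a,a'\}$. This list misses both $b$ and $b'$, which are given to $x$ by a red and a blue coloring. This contradicts Lemma~\ref{lem:CM}(b).

\medskip\noindent\emph{Case 2: some long strand is odd.}
By Lemma~\ref{lem:bead}(ii), an even strand and an odd long strand never have the same list. So at most one color lies in the lists of all long strands.

Suppose that $c$ is such a color. Then $(c,c)$ is a nonedge. Deleting both copies of $c$ from $\Gamma$ leaves $K_{m-1,m-1}$ minus a matching. This graph contains an end of every edge of $\Gamma$, so it is disconnected. Hence $m=3$, $L(x)=L(y)=\{a,b,c\}$, and $(a,a)$ and $(b,b)$ are nonedges. We may assume that an even strand has list $\{a,c\}$ and an odd long strand has list $\{b,c\}$. Since $(a,a)$ is a nonedge, the third strand is the edge $xy$. But then $(G,L)$ is a necklace pair: the even strand and $xy$ form a bead with palette $\{a,c\}$, and the edges of the remaining strand have palettes $\{b\},\{c\},\dots,\{b\}$.

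So there is no such color. If $m=3$, this forces three long strands whose lists are the three $2$-subsets of $L(x)=L(y)$, and $(G,L)$ is of type (B3). Hence $m\ge4$. Every color of $L(x)$ is special, so $L(x)$ is partitioned into the set $A$ of colors that $x$ takes in red colorings and the set $A'$ of those it takes in blue colorings. By Lemma~\ref{lem:CM}(b), the list of each long strand contains $A$ or $A'$. Neither set lies in all of these lists, so each lies in at least one. Therefore $|A|=|A'|=2$, every long strand has list $A$ or $A'$, and $L(y)=L(x)$. All members of $A\times A'$ are now red edges of $\Gamma$, and all members of $A'\times A$ are blue edges. So $A\times A$ and $A'\times A'$ contain no edges. Hence both $A$ and $A'$ are lists of even strands. One of them is also the list of an odd long strand, a contradiction.
\end{proof}

Let $Q$ be given by Lemma~\ref{lem:ear} and put $R=G-V(Q)$. Let $Z$ be the set of vertices of $Q$ with a neighbor in $R$, fix $z\in V(R)$, and put $t=|Z|=|L(z)|$. If $t\ge3$, then $z$ is the only vertex of $R$. If $t=2$, then $R$ is a path, and by \eqref{eq:overlap} all its vertices have list $L(z)$. Since $Q$ is an induced subgraph of $G-z$, the latter is not a Gallai tree. So $z$ is mixed and not special. Using \eqref{eq:overlap} when $t=2$, we get
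\begin{equation}\label{eq:contain}
L(z)\subseteq L(u)\quad\text{for every }u\in Z.
\end{equation}

Each color $c\in L(z)$ at $z$ determines a coloring of $R$. Let $L_c$ denote the resulting residual lists on $Q$. By Claim~\ref{cl:mixed}(ii) and minimality, $(Q,L_c)$ is exceptional, and hence basic, as $Q$ is $2$-connected. One of its two classes extends to red colorings and the other to blue colorings. For distinct $\alpha,\beta\in L(z)$, the assignments $L_\alpha$ and $L_\beta$ agree outside $Z$. At $u\in Z$, one of them is $L(u)\setminus\{\alpha\}$ and the other is $L(u)\setminus\{\beta\}$.

If $t=2$, then the vertices of $Z$ are special and so are not mixed. By Lemma~\ref{lem:two},
\begin{equation}\label{eq:joints}
\text{if $t=2$ and $(Q,L_c)$ is a necklace pair, then $Z$ consists of joints.}
\end{equation}

\begin{claim}\label{cl:same}
There are distinct $\alpha,\beta\in L(z)$ such that $(Q,L_\alpha)$ and $(Q,L_\beta)$ are necklace pairs with the same beads.
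\end{claim}

\begin{proof}
Suppose some $(Q,L_c)$ is of type (B2) or (B4). By Lemma~\ref{lem:unique}(a), all of them are of that same type. In these types, vertices of equal degree have equal lists. So $Z$ contains all or none of the vertices of each degree in $Q$, which gives $t\ge4$. By \eqref{eq:contain}, $t\le d_Q(u)+1$ for all $u\in Z$. Hence the type is (B4), and $Z$ consists of the four vertices of degree $3$ in $Q$, each with $L(u)=L(z)$. The common list of the other vertices of $Q$ then lies in $L(z)\setminus\{c\}$ for every $c\in L(z)$, which is absurd.

So each $(Q,L_c)$ is of type (B1) or (B3). By Lemma~\ref{lem:unique}(c), we may assume that $Q$ is a generalized theta graph, with poles $x,y$. By Claim~\ref{cl:theta}, $Z\ne\{x,y\}$. Thus $Z$ contains an inner vertex $u$ of a strand $P$, and $t\le3$ by \eqref{eq:contain}.

\medskip\noindent\emph{Case 1: $t=2$.}
Let $L(z)=\{\alpha,\beta\}$ and $Z=\{u,v\}$. If $(Q,L_c)$ is a necklace pair, then by \eqref{eq:joints} and Lemma~\ref{lem:unique}(b) there are three strands, and the two other than $P$ form a bead and have no inner vertex in $Z$. So we are done if both pairs are necklace pairs. If only one is, then those two strands have equal lists in the other pair as well, which is impossible in (B3).

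Suppose that both pairs are of type (B3). The poles have equal lists in both pairs and do not both lie in $Z$, so neither does. Their list contains both $L_\alpha(u)$ and $L_\beta(u)$, so it equals $L(u)=\{\alpha,\beta,s\}$ for some $s$. The strand with list $\{\alpha,\beta\}$ avoids $Z$ and keeps its list. The other two strands therefore exchange the lists $\{\alpha,s\}$ and $\{\beta,s\}$. So they are $xuy$ and $xvy$, and the first strand is odd. Since $L_\alpha(u)\ne L_\alpha(v)$ and $L(u)=L(v)$, the ends of $R$ receive different colors, and $|V(R)|$ is even. Thus $(G,L)$ is of type (B4), with $4$-cycle $xuyv$, a contradiction.

\medskip\noindent\emph{Case 2: $t=3$.}
Let $L(z)=\{1,2,3\}$. By \eqref{eq:contain}, this is also the list of every inner vertex in $Z$. Suppose the claim fails. By Lemma~\ref{lem:unique}(b), one of the three pairs, say $(Q,L_3)$, is of type (B3). If a strand had adjacent inner vertices $u'\in Z$ and $w\notin Z$, then $L(w)=\{1,2\}$ would differ from $L_1(u')$ and $L_2(u')$. So $(Q,L_1)$ and $(Q,L_2)$ would be necklace pairs in which the other two strands form a bead, and the claim would hold. Hence each strand has all or none of its inner vertices in $Z$.

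As $Q$ has at least four inner vertices, some strand has none in $Z$. So the poles are special, and $G-x$ and $G-y$ are Gallai trees by Claim~\ref{cl:mixed}. If $x\notin Z$, then $G-x$ consists of the tree $Q-x$ and a vertex with three neighbors in it, and such a graph is not a Gallai tree. Thus $x\in Z$, and similarly $y\in Z$. So $Z=\{x,y,u\}$ and $P=xuy$. Under $L_3$ the strands have lists $\{1,2\}$, $\{1,s\}$ and $\{2,s\}$, where $s\ne3$ because $s\in L_3(x)$. Under $L_1$ they have lists $\{2,3\}$, $\{1,s\}$ and $\{2,s\}$. These are distinct and use four colors, so $(Q,L_1)$ is of neither type (B1) nor type (B3), a contradiction.
\end{proof}

Fix $\alpha,\beta$ as in Claim~\ref{cl:same}. Let $B_1,\dots,B_k$ be the beads, with palettes $S_i$ for $L_\alpha$ and $S_i'$ for $L_\beta$. From now on, the palette of $B_i$ means $S_i$. Write $[\,\cdot\,]$ for the indicator of a statement, and put $\delta_i(c)=[c\in S_i]-[c\in S'_i]$. For every color $c$ and every $w\in V(Q)$,
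\begin{equation}\label{eq:delta}
\sum_{B_i\ni w}\delta_i(c)=[c\in L_\alpha(w)]-[c\in L_\beta(w)].
\end{equation}
The right side is zero when $w\notin Z$.

\begin{claim}\label{cl:path}
$t\ge3$.
\end{claim}

\begin{proof}
Suppose that $Z=\{u,v\}$. By \eqref{eq:joints}, $u$ and $v$ are joints, so they split the cyclic sequence of beads into two intervals. By \eqref{eq:delta}, $\delta_{i+1}=-\delta_i$ within each interval, and $\delta_i=0$ if $B_i$ is large. Some bead is large, since otherwise $Q$ is a cycle and $G$ is a generalized theta graph. So $\delta_i=0$ throughout one interval. By \eqref{eq:delta} at $u$, the values $\delta_i(\alpha)$ and $\delta_i(\beta)$ are nonzero and opposite throughout the other. That interval is therefore a path $P$ from $u$ to $v$ whose edges have palettes $\{\alpha\}$ and $\{\beta\}$ alternately.

Consider the coloring of $R$ that defines $L_\alpha$. The color in the palette of the first edge of $P$ lies in $L_\alpha(u)$, so it differs from the color of the neighbor of $u$ in $R$. The same holds at $v$. Hence $|E(P)|\equiv|V(R)|\pmod2$, and $P$ and $R$ together form an odd cycle. Replace the beads of $P$ by this cycle, with palette $\{\alpha,\beta\}$. The other beads at $u$ and $v$ have palettes $L(u)\setminus\{\alpha,\beta\}$ and $L(v)\setminus\{\alpha,\beta\}$. So $(G,L)$ is a necklace pair, a contradiction.
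\end{proof}

We now finish the proof. By Claim~\ref{cl:path}, $Q=G-z$ and $Z=N(z)$. For $w\in Z$, the right side of \eqref{eq:delta} is $1$ when $c=\beta$ and $-1$ when $c=\alpha$. Call $B_i$ \emph{positive}, \emph{null} or \emph{negative} according to the sign of $\delta_i(\beta)$. By \eqref{eq:delta},
\begin{itemize}
\item no two consecutive beads are both positive;
\item every negative bead is an edge, and the beads next to it are positive;
\item $Z$ consists of the non-joint vertices of the positive beads and the joints shared by a positive and a null bead.
\end{itemize}
By \eqref{eq:contain}, the palette of a large positive bead contains $L(z)\setminus\{\alpha\}$. In particular, such a bead has at least $t$ vertices.

\medskip\noindent\emph{Case 1: no bead is null.}
Then positive and negative beads alternate, and no joint is in $Z$. So some positive bead $B_j$ is large, and $\delta_j(\alpha)=-1$. Applying \eqref{eq:delta} at the joints gives $\delta_i(\alpha)=1$ for every negative bead $B_i$. Thus $\beta$ is in the palette of every positive bead, and $\alpha$ is in that of every negative bead. Since $(Q,L_\alpha)$ is locked, some bead has no edge between its joints. This bead is a positive odd cycle of length at least $5$. Its palette has size $2$, so $t=3$. It is therefore a $5$-cycle $xpyqr$ with joints $x,y$, we have $Z=\{p,q,r\}$, and all other beads are edges.

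If $k=2$, then $G$ is the triangular prism and every list equals $L(z)$, so $(G,L)$ is of type (B2). If $k>2$, then $x$ has a neighbor of degree $2$ and is special. But $G-x$ contains the induced $4$-cycle $zpyq$, so it is not a Gallai tree, contrary to Claim~\ref{cl:mixed}.

\medskip\noindent\emph{Case 2: some bead is null.}
Call a maximal interval of non-null beads a \emph{run}. Distinct runs are vertex-disjoint, and the runs cover $Z$. Each run begins and ends with a positive bead, and its two end joints lie in $Z$.

Suppose that some run begins or ends with an edge $uw$, where $u$ also lies in a null bead $B$. The palette of $uw$ is $\{\beta\}$. Choose $c\in L(z)\setminus\{\alpha,\beta\}$; by \eqref{eq:contain}, $c$ is in the palette of $B$. By Lemma~\ref{lem:two}, $u$ takes color $\beta$ in one class of $(Q,L_\alpha)$ and color $c$ in the other. Extend two such colorings by giving $\alpha$ to $z$. By Claim~\ref{cl:mixed}(i), in each of them the change on the chain containing the edge $zu$ is valid. We obtain a red and a blue coloring that both give $\alpha$ to $u$. So $u$ is mixed, and hence is not special.

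It follows that $L(u)=L(z)$ and that every neighbor of $u$ has degree at least $t$. If $B$ were large, $u$ would have a non-joint neighbor in $B$, of degree $t-2$. So $B$ is an edge and $t=3$. If the run continued beyond $w$, then $w$ would have degree $2$. So the run is just $uw$. The third vertex of $Z$ then lies in a second run, whose end joints give $|Z|\ge4$, a contradiction.

Hence every run begins and ends with a large bead. Take a run and let $B$ be its first bead. The two end joints of the run and the non-joint vertices of $B$ are at least $t$ vertices of $Z$, so they are all of $Z$. Therefore $B$ has exactly $t$ vertices and is the only large positive bead. So $B$ is the whole run, and $V(B)=Z$. As its palette contains $L(z)\setminus\{\alpha\}$, the bead $B$ is complete and has exactly this palette. Replace $B$ by the complete graph on $Z\cup\{z\}$, with palette $L(z)$. The palettes of the adjacent beads avoid $\alpha$, because the joints of $B$ lie in $Z$. Thus $(G,L)$ is a necklace pair, and this contradiction proves the theorem.
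\end{proof}

\end{document}
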